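\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis}{Hypothesis A}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}\newcommand{\Yh}{\widehat Y}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Coh}{Coh}
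\DeclareMathOperator{\HF}{HF}\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ev}{ev}

\title[HMS for singular double cover CY varieties]{Homological mirror symmetry
for singular double cover Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hosono, Lee, Lian and Yau attached to a dual pair of nef-partitions two
families of singular Calabi--Yau double covers, and conjectured that they are
mirror to each other. We prove a homological form of this conjecture for every
irreducible nef-partition in dimension at least two. For the trivial
nef-partition, the Fukaya category of the singular double cover, formed from
exact Lagrangians away from its toric boundary, is equivalent over the Novikov
field to the category of perfect complexes on the singular mirror. For a
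nef-partition with \(r\) parts the same holds for the associated
\((\Z/2)^r\)-covers, and equivariantly for the double covers. We also obtain a
categorical form of Morrison's conjecture for these varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations}
Mirror symmetry was discovered for smooth Calabi--Yau (CY) manifolds, but it
appears to persist for certain singular ones. Starting from the \(K3\) double
covers of \(\mathbb P^2\) branched along six lines, Hosono, Lee, Lian and Yau
\cite{HLLY} associated with a dual pair of nef-partitions two families of
double covers \(Y\to X\) and \(Y^\vee\to X^\vee\) of toric manifolds. They
conjectured that the singular varieties \(Y\) and \(Y^\vee\) themselves form a
mirror pair. The duality of Hodge numbers was proved in all dimensions by
Harder and S.~Lee \cite{HL}. T.-J.~Lee, Lian and Yau \cite{LLY} matched genus
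zero invariants with periods for the trivial nef-partition, and for the double
cover of \(\mathbb P^3\) branched along eight planes.

At the end of \cite[\S5]{LLY} they pose the next problem: find the categories
which express homological mirror symmetry (HMS) for these pairs, and prove an
equivalence. The evidence so far is a comparison of periods \cite{LLR}. On the
\(A\)-side they suggest using either Milnor fibres or an equivariant Fukaya
category of a smooth pre-quotient. On the \(B\)-side they suggest Kawamata's
orbifold derived category.

For compact CY manifolds, HMS is known for the quartic surface \cite{Se},
projective hypersurfaces \cite{Sh1}, projective \(K3\) surfaces \cite{HK} and a
large class of Batyrev pairs \cite{GHHPS}, among others. Bai and Haney
\cite{BH} study an intrinsic version for toric degenerations. In these results
the symplectic side is smooth. In the non-compact setting, Gammage and Shende
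\cite{GS1,GS2} and Ko\v zevnikov \cite{Ko} treat the large volume limits of
Batyrev and Batyrev--Borisov pairs. Jeffs \cite{Je}, following Auroux, studies
Fukaya categories of singular affine hypersurfaces through their nearby fibres.

The purpose of this paper is to solve the problem of \cite{LLY}, in which both
varieties are compact and both are singular.

\subsection{Statements of the main results}
Let \(\Delta=\Delta_1+\dots+\Delta_r\) and \(\nabla=\nabla_1+\dots+\nabla_r\) be
dual nef-partitions in dimension \(n\) \cite{BB}. Let \(X\) and \(X^\vee\) be
maximal projective crepant partial resolutions of \(\mathbf P_\Delta\) and
\(\mathbf P_\nabla\), with toric boundaries \(\sum E_i\) and \(\sum F_i\). We
assume the following throughout.

\begin{hypothesis}
\(X\) and \(X^\vee\) are smooth, \(n\ge2\), and the nef-partition is
irreducible: no proper nonempty partial sum of the \(\nabla_i\) contains
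\(\mathbf0\) in its relative interior.
\end{hypothesis}

Smoothness is the standing assumption of \cite{HLLY,LLY}. Irreducibility holds
if \(r=1\), and for all nef-partitions on \(\mathbb P^n\) and their duals.

Sections \(s_i\in H^0(X,2E_i)\) define a cover \(\{y_i^2=s_i,\ 1\le i\le r\}\)
of \(X\) with group \(\Gamma=\{\pm1\}^r\). We call a collection of sections
\emph{admissible} if their divisors, together with the toric boundary, have
simple normal crossings. Admissible \(s_i\) give a smooth CY manifold \(S\).
If instead \(s_i\) is the product of the canonical section of \(E_i\) with
\(f_i\in H^0(X,E_i)\), and the \(f_i\) are admissible, we get a singular CY
variety \(\Yh\) (cf.~\cite{HL}). The gauge fixed double cover of \cite{HLLY} is
\[
Y=\Yh/H,\qquad H=\{\gamma\in\Gamma:\textstyle\prod\gamma_i=1\}.
\]
In particular \(Y=\Yh\) if \(r=1\).

The part \(\Yh^\circ\) of \(\Yh\) over the torus is smooth and affine. Its closed
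exact Lagrangians persist in a nearby smoothing \(S\). We define \(\cF(\Yh)\) to
be the full subcategory which they form in the relative Fukaya category
\(\cF(S)\); see Definition \ref{def:F}. Thus the objects avoid the
singularities, and holomorphic discs may cross the Milnor fibres. Both
categories depend on a K\"ahler class \(\kappa=\sum\kappa_\rho D_\rho\) on \(X\),
with \(\kappa_\rho>0\), and are linear over the Novikov field \(\K\). We write
\(D^\pi\) for the split-closed derived category.

On the other side, let \(\Yh_b^\vee\) and \(Z_b\) be the covers of \(X^\vee\)
given over the torus by
\begin{equation}\label{eq:mirror}
\Yh^\vee_b:\ w_i^2=1-\sum_{0\ne\rho\in\nabla_i}b_\rho t^{\rho},\qquad
Z_b:\ w_i^2=1-\sum_{0\ne\rho\in\nabla_i}b_\rho t^{2\rho},
\end{equation}
where \(\rho\) runs over lattice points. Then \(\Yh_b^\vee=Z_b/G\), where
\(G\cong(\Z/2)^n\) is the \(2\)-torsion of the torus. We call \(Z_b\) the
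\emph{pre-quotient} of \(\Yh^\vee_b\), and put \(Y_b^\vee=\Yh_b^\vee/H\).

\begin{theorema}[=Theorem \ref{thm:singular}]\label{A}
There are \(b_\rho\in\K\) with \(\val b_\rho=\kappa_\rho\), defining an
admissible member of the mirror family, and a quasi-equivalence
\[
D^\pi\cF(\Yh)\simeq\Perf(\Yh_b^\vee).
\]
For the trivial nef-partition this reads \(D^\pi\cF(Y)\simeq\Perf(Y_b^\vee)\).
\end{theorema}

For \(r\ge2\) we pass to the double cover by taking \(H\)-equivariant objects.
The group action is specified in \S\ref{sec:action}.

\begin{theorema}[=Theorem \ref{thm:equivariant}]\label{B}
We have \(D^\pi\cF(\Yh)^H\simeq\Perf[\Yh_b^\vee/H]\), and \(\Perf(Y_b^\vee)\) is
the full subcategory split-generated by the Lagrangian sections. If \(S\) is
the pre-quotient of \(\Yh\), with deck group \(G^*\cong(\Z/2)^n\), then
\(D^\pi\cF(S)^{G^*\times H}\simeq D^b\Coh[Z_b/H]\) for some \(b\) as in
Theorem~\ref{A}.
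\end{theorema}

So the equivariant Fukaya category of the pre-quotient is mirror to the smooth
variety \(Z_b\) when \(r=1\). Kawamata's category of \(\Yh_b^\vee\) is
\(D^b\Coh[Z_b/G]\), and it is mirror to the smoothing \(S\). This is part of a
categorical form of Morrison's conjecture that mirror symmetry exchanges
smoothings with crepant resolutions \cite{Mo}.

\begin{theorema}[=Theorem \ref{thm:morrison}]\label{C}
Let \(\pi\colon[Z_b/G]\to\Yh_b^\vee\) be the crepant orbifold resolution. There
is a commutative diagram
\[
\begin{tikzcd}
D^\pi\cF(\Yh)\ar[r,"\sim"]\ar[d,hook]&\Perf(\Yh_b^\vee)\ar[d,hook,"\pi^*"]\\
D^\pi\cF(S)\ar[r,"\sim"]&D^b\Coh[Z_b/G],
\end{tikzcd}
\]
and \(D^\pi\cF(S)/\cF(\Yh)^\perp\simeq D^b\Coh(\Yh_b^\vee)\).
\end{theorema}

\begin{remark}
As in \cite{GHHPS}, we work with the relative Fukaya category, and we determine
only the valuations of the \(b_\rho\). We do not identify \(b\) with the
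hypergeometric mirror map. For \(r=1\) the manifold \(S\) is a toric
hypersurface, and the lower row of Theorem~\ref{C} is close to the main result
of \cite{GHHPS}.
\end{remark}

The proof follows Seidel's plan of computing on an affine part and then
deforming \cite{Se,Sh2,GHHPS}. In \S\ref{sec:model} we find the skeleton of
\(\Yh^\circ\), using tropical localization as in \cite{Ab,Zh,Ko}. In
\S\ref{sec:lv} we compute the Floer algebra of explicit Lagrangian spheres,
modelled on the sections of Abouzaid and Hanlon \cite{Ab,Ha}. This algebra lies
in degree zero and, much as in \cite{Po}, it determines the category. So in
\S\ref{sec:def} we only have to deform an ordinary associative algebra. In
\S\ref{sec:main} we locate \(\Yh^\circ\) inside \(S\). The category
\(\Perf(\Yh_b^\vee)\) is not smooth, so the usual automatic generation theorems
do not apply. We lift generation from the large volume limit instead.

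\section{Preliminaries}
We fix the following notation.
\begin{itemize}
\item \(N\) and \(M\) are dual lattices of rank \(n\). The tori of \(X\) and
\(X^\vee\) are \(T=N\otimes\C^*\) and \(T^\vee=M\otimes\C^*\), and their fans are
\(\Sigma\) and \(\Sigma^\vee\).
\item \(A_i=(\Delta_i\cap M)\setminus0\) and \(B_i=(\nabla_i\cap N)\setminus0\).
Then \(A=\bigsqcup A_i\) and \(B=\bigsqcup B_i\) are the ray generators of
\(\Sigma^\vee\) and \(\Sigma\). The divisors \(F_i=\sum_{m\in A_i}D_m\) and
\(E_i=\sum_{\rho\in B_i}D_\rho\) are nef, and
\(\langle m,\rho\rangle\ge-\delta_{ij}\) on \(A_i\times B_j\). We define \(i(m)\)
by \(m\in A_{i(m)}\).
\item \(\cO(1)=\cO(\sum h_mD_m)\), with \(h_m>0\), is a line bundle on \(X^\vee\)
such that \(\cO(1)\otimes K_{X^\vee}\) is ample. Its polytope is
\(P=\{v\in N_\R:\langle m,v\rangle\ge-h_m\}\).
\item \(G_\ell\subset T^\vee\) is the \(\ell\)-torsion subgroup, with character
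group \(N/\ell N\). Thus \(G=G_2\).
\item Floer complexes are ordered so that, for graphs of differentials, minima
of \(f'-f\) have degree zero in \(\HF(df,df')\). The other convention gives the
opposite categories, which does not affect our statements.
\end{itemize}

\subsection{Admissible members near the limit}
For \(\tau>0\) put \(x_m=e^{-\tau h_m}t^m\) and
\(\varrho_i=\max(1,\max_{m\in A_i}|x_m|)\).

\begin{lemma}\label{lem:cone}
At each \(t\in T\), the \(m\) with \(|x_m|>e^{-\tau/(n+1)}\varrho_{i(m)}\)
generate a cone of \(\Sigma^\vee\). For large \(\tau\) the sections
\(f_i=1-\sum_{m\in A_i}x_m\) are admissible. If \(\val b_\rho=\kappa_\rho\), the
sections in \eqref{eq:mirror} are admissible, so \(Z_b\) is smooth.
\end{lemma}
\begin{proof}
Put \(l_m=\log(|x_m|/\varrho_{i(m)})\le0\). Let \(Q\subset A\) be a minimal set
which does not generate a cone, so \(|Q|\le n+1\). Write
\(\sum_{m\in Q}m=\sum k_mm\), with \(k_m\ge0\) supported on a cone. Since
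\(\cO(1)\) is ample and the \(F_i\) are nef,
\(\sum_Ql_m-\sum k_ml_m\le-\tau\). Hence \(\sum_Ql_m\le-\tau\), which proves the
first assertion. It extends to \(X\) by continuity.

Complete these \(m\) to a maximal cone, and regard the dual basis \(e_m\in N\) as
logarithmic vector fields on \(X\). If \(f_i\) vanishes at the point, some
\(m_i\in A_i\) has \(|x_{m_i}|\ge\varrho_i/|A|\). For these \(i\), the matrix
\((e_{m_j}f_i/\varrho_i)\) has diagonal entries bounded below and exponentially
small other entries. It is therefore invertible, which gives admissibility.
The last assertion follows by the same argument with the norm \(e^{-\val}\) and
with \(X\) and \(X^\vee\) exchanged.
\end{proof}

\subsection{Coordinate algebras}
The direct image of \(\cO_{Z_b}\) on \(X^\vee\) is
\(\bigoplus_I\cO(-\sum_{i\in I}F_i)\). So \(H^{>0}(Z_b,\cO(j))=0\) for \(j>0\).
The central fibre \(Z_0=\Yh^\vee_0\) is the union of the copies
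\(X^\vee_\ep=\{w=\ep\}\) of \(X^\vee\), \(\ep\in\Gamma\). Two copies which differ
only in \(\ep_i\) are glued along \(F_i\). The weight \(v\) part of
\(H^0(Z_0,\cO(j))\) is zero unless \(v\in jP\). In that case restriction to the
components identifies it with
\begin{equation}\label{eq:V}
\cV_{j,v}=\left\{F\colon\Gamma\to\C\ \middle|\
\begin{array}{l}F\text{ is independent of }\ep_{i(m)}\\
\text{whenever }\langle m,v\rangle=-jh_m\end{array}\right\}.
\end{equation}

For \(j\in\Z\) and \(c\in N/2N\), let \(\cO(j,c)\) be the twist of \(\cO(j)\) by
the character \(c\) of \(G\). Let \(\cA(b)\) be the directed category on the
objects \((j,c)\). Its morphisms are the scalars and, for \(j<j'\), the
\(G\)-invariant maps \(\cO(j,c)\to\cO(j',c')\) on \(Z_b\). The sections
\(t^{2v}\), \(v\in P\cap N\), of \(\cO(2)\) are invariant and have no common
zero. By the \emph{Koszul complexes} we mean the twists of their Koszul complex
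by all \((j,c)\).

\begin{lemma}\label{lem:rec}
Let \(b\) take values in a field containing \(\C\). Let \(\mathcal C\) be an
\(A_\infty\) category with objects \(L_{j,c}\) whose directed cohomology category
is \(\cA(b)\), in degree zero. If the Koszul complexes become zero in
\(D^\pi\mathcal C\), then \(\cO(j,c)\mapsto L_{j,c}\) extends to a fully faithful
functor \(\Perf[Z_b/G]\to D^\pi\mathcal C\).
\end{lemma}
\begin{proof}
The directed subcategory is formal for degree reasons. This gives a functor
\(\Perf\cA(b)\to D^\pi\mathcal C\). Its source is the category of
\(\mathbb G_m\times G\)-equivariant perfect complexes on the affine cone over
\(Z_b\), and the Koszul complexes split-generate those supported at the vertex.
By the localization theorem \cite{Ne}, the functor descends to \(\Perf[Z_b/G]\).
It is an isomorphism on \(\Ext^*(\cO(j,c),\cO(j',c'))\) for \(j<0\le j'\), and
each of these two collections split-generates.
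\end{proof}

\subsection{The relative Fukaya category}\label{sec:rel}
Let \(S\) be an admissible smooth cover. Let \(D=\bigcup D_\nu\) be the preimage
of the toric boundary, and put \(S^\circ=S\setminus D\). The group \(\Gamma\)
permutes the components \(D_\nu\) over each \(D_\rho\) transitively. Choose a
\(\Gamma\)-invariant rational polyhedral cone of ample classes with \(\kappa\) in
its interior. Let \(\mathsf N\) be the cone of effective divisors supported on
\(D\) whose classes lie in it.

Perutz and Sheridan \cite[\S1]{PS} construct a curved \(A_\infty\) category
\(\cF(S,D)\) over the completed ring of the monoid dual to \(\mathsf N\). It
deforms the category \(\cF(S^\circ)\) of closed exact branes, and it weights
discs by their intersection numbers with the \(D_\nu\). Its morphism complexes
are free of finite rank. It is independent of auxiliary choices up to curved
filtered quasi-equivalence. We grade it by the holomorphic volume form and by
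homology classes of loops, as in \cite{Sh2}.

We record only the total intersection number over each \(D_\rho\). So we work over
\(R=\C[[\mathrm{NE}]]\), where \(\mathrm{NE}\subset\Z^B\) is dual to
\(\mathsf N^\Gamma\). Let \(\m\) be the maximal ideal of \(R\), and let \(q_\rho\)
be the monomials of the basis vectors. The \emph{type} of \(q^a\) is
\(\sum a_\rho\rho\in N\). Write \(R_v\) for the part of type \(v\), and \(\m_0\)
for the maximal ideal of \(R_0\).

\begin{lemma}\label{lem:ring}
We have \(R_\rho=q_\rho R_0\) and \(q_\rho\notin\m^2\). The classes dual to
\(\mathsf N\) with monomial \(q_\rho\) are the classes of small discs transverse
to the \(D_\nu\) over \(D_\rho\). They are indecomposable and are not classes of
spheres.
\end{lemma}
\begin{proof}
Every ample class on \(X\) has a toric representative \(E\) with coefficient
zero on \(D_\rho\) and positive coefficients elsewhere. If \(q^a\) has type
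\(\rho\), the exponent of \(q^a/q_\rho\) has type zero, so it pairs with divisors
through their classes. Pairing with \(E\) shows that it lies in \(\mathrm{NE}\).

Now take \(E\) of class \(\kappa\). It stays in \(\mathsf N\) if we slightly
increase the coefficients over \(D_\rho\) and slightly perturb the others. So a
class dual to \(\mathsf N\) and orthogonal to \(E\) is a nonnegative combination
of the small discs over \(D_\rho\), and likewise in \(\mathrm{NE}\). Since spheres
have type zero, the remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:first}
Let \(\mathsf a_\rho\in\HH^2(\cF(S^\circ))\) be the class of the coefficient of
\(q_\rho\) in the operations of \(\cF(S,D)\). Then \(\SH^2(S^\circ)^\Gamma\) is
spanned by the image of \(H^2(T)\) and by classes \(d_\rho\) whose closed-open
images are the \(\mathsf a_\rho\).
\end{proposition}
\begin{proof}
This is the description of first order deformations by Borman--Sheridan
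classes \cite{Sh2,GP2,GHHPS}. We recall it because the preimage of \(D_\rho\)
may be disconnected here. By \cite[Theorem 1.1]{GP1}, there is a spectral
sequence converging to \(\SH^*(S^\circ)\) whose first page is the logarithmic
cohomology of \((S,D)\). The volume form has neither zeros nor poles along \(D\).
So in total degree two this page is \(H^2(S^\circ)\) plus one line for each
\(D_\nu\). That line is spanned by the leading term of the count \(d_\nu\) of
thimbles in the class of a small disc transverse to \(D_\nu\).

By Lemma \ref{lem:ring}, no sphere can split off from a curve in this class.
(In \cite{Sh2} this is ensured by a ``nice'' cone.) Hence \(d_\nu\) is a cocycle.
Gluing thimbles to the interior puncture of the closed-open map identifies its
image with the count of polygons in the same class. Finally let \(d_\rho\) be the
sum of the \(d_\nu\) over \(D_\rho\), and note that \(S^\circ/\Gamma=T\).
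\end{proof}

Let \(\K_{\ge0}\) be the valuation ring of \(\K\), with variable \(\mathsf q\).
Change the base by \(q^a\mapsto\mathsf q^{\kappa\cdot a}\), pass to branes with
(cohomologically unital) bounding cochains, and tensor with \(\K\). The result is
\(\cF(S)\).

\begin{definition}\label{def:F}
Choose a Stein sublevel set of \(\Yh^\circ\) containing all critical points of
the K\"ahler potential. If \(S\) is sufficiently close to \(\Yh\), this set deforms
to a Liouville subdomain \(W\subset S^\circ\). We let \(\cF(\Yh)\subset\cF(S)\) be
the full subcategory of objects whose Lagrangians lie in \(W\).
\end{definition}

The Liouville flow moves any closed exact Lagrangian of \(\Yh^\circ\) into this
sublevel set. Changing the plurisubharmonic exhaustion changes the Weinstein
structure by a homotopy \cite[Proposition 11.22]{CE}, and we shall do so freely.

\subsection{Wrapped Fukaya categories and microlocal sheaves}
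For \(\sigma\in\Sigma^\vee\), let \(\sigma^\perp\subset N_\R/2\pi N\) be the
subtorus on which the generators of \(\sigma\) vanish. Put
\[
\LL=\bigcup_\sigma\sigma\times\sigma^\perp\subset M_\R\times N_\R/2\pi N
=T^*(N_\R/2\pi N),
\]
and let \(\LL_\ell\) be its preimage in \(T^*(N_\R/2\pi\ell N)\). We use three
known results.
\begin{itemize}
\item[(W1)] For a Weinstein manifold \(U\), the closed-open map
\(\SH^*(U)\to\HH^*(\cW(U))\) is an isomorphism \cite{Ga,CDGG}.
\item[(W2)] For a stably polarized Weinstein manifold with skeleton \(\Lambda\),
there is an equivalence
\(D^\pi\cW(U)^{\mathrm{op}}\simeq\mu\mathrm{sh}_\Lambda(\Lambda)^c\), under which
cocores corepresent microstalks \cite[Theorem 1.4]{GPS}. It is constructed from
a Liouville hypersurface embedding of the germ of \(U\times\C^k\) in a cosphere
bundle, with \(\Lambda\times\R^k\) subanalytic. In \cite{GPS} analyticity of \(U\)
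provides this embedding. As in \cite{GS1}, we shall exhibit one directly.
\item[(W3)] The direct image of \(\mu\mathrm{sh}_{\LL_\ell}\) on \(M_\R\) is
constructible with respect to \(\Sigma^\vee\). On the open star of \(\sigma\) its
value is \(\mathrm{IndCoh}[V(\sigma)/G_\ell]\), where \(V(\sigma)\) is the orbit
closure, and the restrictions are \(!\)-pullbacks. For a union of toric stacks
glued along strata, \(\mathrm{IndCoh}\) is the limit of these categories
\cite{Ku,GS1,GS2}. On global sections, rank one local systems correspond to
points of the open orbit. Constant sheaves on the lattice translates of the
polytope of an ample line bundle correspond to its twists by characters
\cite{FLTZ,Ku}, up to a shift, a fixed twist and duality.
\end{itemize}

\section{A tropical model and its skeleton}\label{sec:model}
\subsection{The model}
Write \(t=\exp(u+\sqrt{-1}\,\theta)\). Fix \(\delta\in\{\frac12,\frac14\}\), and on
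\(T\times\C^r\) put
\[
\varphi=\sum_m|x_m|^\delta+\tfrac1{20}\sum_i|y_i|^2,\qquad
a_m=\delta|x_m|^\delta,\qquad\xi=\sum_ma_m\,m .
\]
The map \(u\mapsto\xi\) is a diffeomorphism \(N_\R\to M_\R\). The Liouville form of
\(\varphi\) is
\[
\lambda=\langle\xi,d\theta\rangle+\tfrac1{10}\sum_i
(\operatorname{Re}y_i\,d\operatorname{Im}y_i-\operatorname{Im}y_i\,d\operatorname{Re}y_i),
\]
and the metric is \(\delta\sum a_m|d\log x_m|^2+\frac15|dy|^2\). Fix a smooth
nondecreasing function \(\chi\), equal to \(0\) on \([0,1]\) and to \(1\) on
\([4,\infty)\). For \(\zeta\in[0,1]\) put
\[
g_i^\zeta=y_i^2+\sum_{m\in A_i}\bigl(1-\zeta+\zeta\chi(|x_m|/\eta)\bigr)x_m-1,
\qquad U^\zeta=\{g^\zeta=0,\ \varphi\le C\}.
\]
We choose \(C\) large, then \(\eta\) small, then \(\tau\) large. The symbol \(o(1)\)
refers to \(\tau\to\infty\). Note that \(\{g^0=0\}=\Yh^\circ\) for the sections of
Lemma \ref{lem:cone}. Our model is \(U=U^1\).

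Let \(\alpha_m\) be the function which is linear on the cones of \(\Sigma^\vee\),
equals \(1\) at \(m\), and vanishes on the rest of \(A\). Lemma \ref{lem:cone} gives
\begin{equation}\label{eq:alpha}
\alpha_m(\xi)=a_m+o(1)\qquad\text{on }\{\varphi\le C\}.
\end{equation}
So in this region \(p_m(\xi):=\chi(|x_m|/\eta)|x_m|\) is supported where
\(\alpha_m\ge\delta\eta^\delta/2\), well inside the open star of \(m\).

\begin{lemma}\label{lem:domain}
The \(U^\zeta\) are Liouville domains, and the completion of \(U^0\) is that of
\(\Yh^\circ\).
\end{lemma}
\begin{proof}
At a point of \(\{g^\zeta=0\}\), take a maximal cone \(\sigma\) and vectors \(e_m\)
as in the proof of Lemma \ref{lem:cone}. If some \(m\in A_i\) has
\(|x_m|\ge\varrho_i/(2|A|)\), put \(v_i=e_m\). Otherwise \(\varrho_i=1\) and
\(\frac12\le|y_i|^2\le\frac32\), and we put \(v_i=\partial_{y_i}\). On the complex
span of the \(v_i\), the map \((dg_j^\zeta/\varrho_j)\) is diagonal up to \(o(1)\),
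with entries bounded below. In particular \(dg^\zeta\) has a bounded right
inverse on \(U^\zeta\).

Since \(|d\log x_m|=O(|x_m|^{-\delta/2})\), we have
\(|d(g^\zeta-g^0)|=O(\eta^{1-\delta/2})\). So the tangent spaces of \(U^\zeta\) are
that close to complex subspaces, and \(U^\zeta\) is symplectic. Its Liouville
field \(\cZ\) is the symplectic projection of the bounded field
\(\operatorname{grad}\varphi\). Therefore
\begin{equation}\label{eq:grad}
d\varphi(\cZ)=|\cZ|^2+O(\eta^{1-\delta/2})|\cZ|.
\end{equation}
Moreover \(|\cZ|\) agrees, up to \(O(\eta^{1-\delta/2})\), with the norms of the
restrictions of \(\lambda\) and of \(d\varphi\).

Suppose \(\varphi\ge C\). Then \(\varrho=\max_j\varrho_j\) is large, say
\(\varrho=\varrho_i\). The radial vector
\(v=\sum_{m\in\sigma\cap A_i}e_m+\frac12y_i\partial_{y_i}\) satisfies
\[
dg_j^\zeta(v)/\varrho_j=\delta_{ij}/\varrho+O(\eta)+o(1),\qquad
d\varphi(v)\ge(\delta-o(1))\varrho^\delta .
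\]
Also \(d\varphi=O(\varrho^\delta)\) on the \(v_j\). These constants do not depend on
\(C\). Correcting \(v\) by the \(v_j\) gives a tangent vector with
\(d\varphi\ge\delta\varrho^\delta/2\). So \(\varphi\) has no critical point on
\(\Yh^\circ\) with \(\varphi\ge C\). On \(\{\varphi=C\}\) the norm \(|\cZ|\) is
bounded below independently of \(\eta\), and \eqref{eq:grad} shows that \(\cZ\)
points outward.
\end{proof}

\subsection{The real locus and the skeleton}
Within \(\{\varphi\le C\}\), put
\[
\Phi=\Bigl\{(\xi,y)\in M_\R\times\R^r:y_i^2+\sum_{m\in A_i}p_m(\xi)=1\Bigr\},
\qquad\Lambda=U\cap(\LL\times\R^r).
\]
Only the \(p_m\) with \(m\in\sigma\) are nonzero near a cone \(\sigma\). So \(g^1\) is
real on \(\LL\times\R^r\), and \(\Lambda=\LL\times_{M_\R}\Phi\). On these sets
\(|x_m|\le1\) and \(|y_i|\le1\), so they lie in \(\{\varphi<C\}\).

\begin{lemma}\label{lem:sphere}
The equations of \(\Phi\) are transverse on each \(\sigma\times\R^r\). The manifold
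\(\Phi\) is homeomorphic to \(S^n\). The preimages of the cones make it a regular
cell complex, whose cells correspond to the torus orbits of \(Z_0\).
\end{lemma}
\begin{proof}
On \(\sigma\), the matrix \((\partial\log|x_m|/\partial\alpha_{m'})_{m,m'\in\sigma}\)
is a restriction of the inverse Hessian of \(\varphi\), so it is positive
definite. Hence the nonzero \(p_m\) have independent differentials, and for
\(0<s\le1\) the functions \((1-s)p_m+s\alpha_m\) are local coordinates on \(\sigma\).
In each equation either \(y_i\) or one of the other terms is nonzero. So the
equations stay transverse on all cones as we deform \(p_m\) to \(\alpha_m\).

Thus \(\Phi\) is homeomorphic, with its strata, to the polyhedral complex
\(\{|y_i|+\sum_{A_i}\alpha_m=1\}\). Over the interior of \(\sigma\) this has one
cell for each choice of signs of those \(y_i\) with \(\sigma\cap A_i=\emptyset\).
It is the complex of \cite{HZ} for the irreducible nef-partition
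\(\sum_i\nabla_i\times[-1,1]_i\), and hence a sphere.
\end{proof}

\begin{proposition}\label{prop:skeleton}
\((U,\lambda,\varphi)\) is a Morse--Bott Weinstein domain with skeleton \(\Lambda\).
\end{proposition}
\begin{proof}
Where no \(|x_m|\) lies in \([\eta,4\eta]\), the manifold \(U\) is complex and \(\cZ\)
is the gradient of \(\varphi\). Suppose \(|x_m|\in[\eta,4\eta]\). On the angular
vector \(\sqrt{-1}\,e_m\) we have \(dg^1=O(\eta)\) and \(\lambda=a_m+o(1)\). So
\(|\cZ|\) is at least a constant times \(\eta^\delta\). As \(\delta<1-\delta/2\),
\eqref{eq:grad} shows that \(\cZ\) is nonzero and gradient-like there.

At a zero of \(\cZ\), let \(\sigma\) be the cone generated by the \(m\) with
\(|x_m|>4\eta\). There are Lagrange multipliers \(\mu_i\in\C\) with
\[
\xi=\sum_{m\in\sigma}\mu_{i(m)}x_m\,m,\qquad\bar y_i=20\mu_iy_i .
\]
Thus \(\mu_{i(m)}x_m=a_m+o(1)\) is real and positive, and \(\xi\) is interior to
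\(\sigma\). If \(\sigma\cap A_i=\emptyset\), then \(y_i=\pm1\). Otherwise all terms on
the left of \(y_i^2+\sum_{\sigma\cap A_i}x_m=1\) are nonnegative multiples of
\(1/\mu_i\). Hence \(0<x_m\le1\) and \(\mu_i\ge\delta-o(1)>\frac1{20}\), which forces
\(y_i=0\). So all zeros lie on \(\Lambda\).

Near the piece of \(\Lambda\) over \(\sigma\), the set
\(\Lambda_\sigma=U\cap(\R\sigma\times\sigma^\perp\times\R^r)\) is a smooth
Lagrangian on which \(\lambda\) vanishes. So \(\cZ\) is tangent to each
\(\Lambda_\sigma\). The boundary faces of a piece are its intersections with the
\(\Lambda_{\sigma'}\) for \(\sigma'\subset\sigma\). Hence \(\Lambda\) is compact and
invariant, and lies in the skeleton.

It remains to find the stable manifolds. Near a zero, the torus \(\sigma^\perp\)
acts on \(U\) preserving \(\lambda\). The flow expands its moment map
\(\xi\bmod\R\sigma\), so stable trajectories have \(\xi\in\R\sigma\). The reduction
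at this level is K\"ahler of complex dimension \(\dim\sigma\). Its potential is the
minimum of \(\varphi\) for fixed \(y\) and \((x_m)_{m\in\sigma}\). In the real
coordinates \(\log x_m\) and \(y_i\) (with \(\sigma\cap A_i\neq\emptyset\)), the
Hessian of this potential minus \(\sum\mu_ig_i^1\) is therefore at most
\[
\operatorname{diag}\bigl((\delta-1)a_m\bigr)\oplus
\operatorname{diag}\bigl(\tfrac1{10}-2\mu_i\bigr)+o(1)<0 .
\]
So the Hessian is negative on the totally real subspace tangent to
\(\Lambda_\sigma/\sigma^\perp\). By plurisubharmonicity it is positive on the image
of that subspace under \(J\). The critical torus is thus Morse--Bott, with local
stable manifold \(\Lambda_\sigma\).
\end{proof}

\section{A mirror theorem at large volume}\label{sec:lv}
Let \(U_\ell\to U\) be the cover on which \(\theta\in N_\R/2\pi\ell N\).

\subsection{The wrapped category}
\begin{proposition}\label{prop:wrapped}
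There is an equivalence \(\Psi\colon D^\pi\cW(U_\ell)\simeq D^b\Coh[Z_0/G_\ell]\).
\end{proposition}
\begin{proof}
Regard \(T\times\C^r\) as \(T^*(N_\R/2\pi N\times\R^r)\). Then \(\lambda\) differs
from the canonical form by the differential of a function vanishing on
\(\LL'=\LL\times\R^r\). Near \(U\), the map \(g^1\) is a symplectic fibration which
sends each piece of \(\LL'\) submersively to \(\R^r\). A Lagrangian with this
property contains the horizontal lifts of real vectors. So radial parallel
transport identifies the germ along \(U\) with that of \(U\times\C^r\), and \(\LL'\)
with \(\Lambda\times\R^r\).

Subtract from \(\lambda\) the differential of a function linear along \(\C^r\), so
that it agrees with the product Liouville form at the points of \(U\times0\). This
function vanishes on \(\Lambda\times\R^r\). Both forms vanish on the pieces of
\(\Lambda\times\R^r\). The segment between their differentials is symplectic near
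\(U\times0\), because \(dg^1\) is nearly complex linear. Moser's vector field
therefore vanishes on \(U\times0\) and is tangent to every piece. Lifting to the
contactization gives an embedding as in (W2), with \(\Lambda\times\R^r\) mapped
to \(\LL'\). The stable polarization is the trivial one, which induces the grading
by the volume form.

Consequently \(\mu\mathrm{sh}_\Lambda\) is the pullback of \(\mu\mathrm{sh}_\LL\),
and the same holds on \(U_\ell\). Its direct image on \(\Phi\) is the pullback of
the sheaf in (W3). By Lemma \ref{lem:sphere}, the global sections are the limit
of \(\mathrm{IndCoh}\) over the orbit closures of \([Z_0/G_\ell]\), which is
\(\mathrm{IndCoh}[Z_0/G_\ell]\). Now apply (W2) and Grothendieck duality.
\end{proof}

\subsection{Lagrangian sections}
Let \(h\) be a smooth function on \(M_\R\) with \(\langle m,dh\rangle=h_m\) near the
support of \(p_m\) in \(\{\varphi\le C\}\), for every \(m\). By \eqref{eq:alpha} we
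may take a convex mollification of \(\sum h_m\alpha_m\) at a small scale, or a small
translate of it. Then \(dh\in-P\). The map
\[
\Theta(\xi,\theta,y)=(\xi,\theta+2\pi\,dh(\xi),y)
\]
is an exact symplectomorphism of \(U\). Define
\[
L_0=\{\theta=0,\ y\in\R^r\}\cong\Phi,\qquad L_j=\Theta^jL_0,\qquad
T_\ep=\{\xi=0,\ y=\ep\}\quad(\ep\in\Gamma).
\]
These are closed exact Lagrangians. Different choices of \(h\) give Hamiltonian
isotopic \(L_j\). Each \(L_j\) meets \(T_\ep\) transversally in one point, over
\(o_\ep=(0,\ep)\in\Phi\). Let \(L_{j,c}\), \(c\in N/\ell N\), be the lifts of \(L_j\)
to \(U_\ell\).

Along these Lagrangians, \(\Pi=TU\cap\ker d\xi\cap\ker d\operatorname{Re}y\) is a
Lagrangian distribution, isomorphic to the pullback of \(T^*\Phi\). It is tangent to
the \(T_\ep\) and transverse to the \(L_j\). We use \(\Pi\) to grade them, and we pull
back their Pin structures from \(\Phi\).

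At a point of \(L_j\cap L_{j'}\), the vector \(v=-(j'-j)dh\) lies in \(N\). We call it
the \emph{weight}. Weights add under the Floer product. The groups
\(\HF(L_j,T_\ep)\) are lines, identified with each other by the choices just
made. So the product with them defines multiplicative maps
\(\ev_\ep\colon\HF^0(L_j,L_{j'})\to\C\).

\begin{lemma}\label{lem:local}
Let \(j<j'\). The weight \(v\) part of \(\HF(L_j,L_{j'})\) vanishes unless
\(v\in(j'-j)P\). In that case \(\ev=(\ev_\ep)\) maps its degree zero part into
\(\cV_{j'-j,v}\). The weight zero part of \(\HF^0(L_j,L_{j'})\) is nonzero.
\end{lemma}
\begin{proof}
The first assertion holds because \(dh\in-P\). Every point of \(-P\) is a value of
\(dh\), attained at a distance from the origin proportional to the scale of
mollification. So after a translation we may assume that the convex function
\((j'-j)h+\langle\,\cdot\,,v\rangle\) is minimal at \(\xi=0\). The intersection points
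of weight \(v\) form the preimage \(Q\subset\Phi\) of its set of minima. This set
contains every \(o_\ep\). If \(\langle m,v\rangle=-(j'-j)h_m\), the function is
nonincreasing along \(m\). Then \(Q\) contains the arcs over the ray of \(m\), and
these join the points \(o_\ep\) which differ only in \(\ep_{i(m)}\).

All points of \(Q\) have the same action, and the triangles defining \(\ev_\ep\) have
area zero. After a small perturbation, Gromov compactness in the \(N\)-cover of
\(U\) confines all strips and triangles to a neighbourhood of \(Q\). Choose a
Weinstein neighbourhood of \(L_j\) with fibres tangent to \(\Pi\), and with the
\(T_\ep\) as fibres. Near \(Q\), the Lagrangian \(L_{j'}\) is the graph of the
differential of a function with critical set \(Q\). The Floer group is the local
Morse cohomology of this function. The coefficients are untwisted, since the Pin
structures come from \(\Phi\). The map \(\ev_\ep\) is restriction to \(o_\ep\), and
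restriction to a point is constant along paths in \(Q\). This proves the second
assertion.

For \(v=0\), the set \(Q\) consists of \(2^r\) small convex sets of minima. They lie in
the region where \(U\) is a union of copies of \(T\). Each contributes a line in
degree zero.
\end{proof}

\begin{lemma}\label{lem:images}
Fix \(j_1\ge2\) and let \(\ell\) be large. After a twist and a shift, \(\Psi\) takes
the \(L_{j,c}\), \(1\le j\le j_1\), to the twists of \(\cO(j)\) by all characters of
\(G_\ell\). It takes the preimage of \(T_\ep\) to a shifted point of the open orbit
of \([X_\ep^\vee/G_\ell]\).
\end{lemma}
\begin{proof}
On the open star of \(o_\ep\), an object is a sheaf on \(N_\R/2\pi\ell N\) with
microsupport in \(\LL_\ell\). By (W2), its generic microstalks are computed by
intersecting with cocores. For a torus they have rank one on that torus and
vanish elsewhere. So we get a rank one local system, as claimed.

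For large \(\ell\) the polytope \(2\pi(c-jP)\) embeds in \(N_\R/2\pi\ell N\). Let the
scale of mollification tend to zero. Then \(L_{j,c}\) converges to the part of the
skeleton over the outward conormal of this polytope. Near generic points it is a
single sheet, converging in \(C^1\). So our sheaf is microsupported on this
conormal, has rank one inside the polytope, and vanishes outside. It is therefore
a shift of the constant sheaf on the polytope, open or closed according to the
sign convention. Indeed, the cone of the comparison map is supported on the
boundary. If it were nonzero, its microsupport would contain a whole conormal
space at a generic point of its support, whereas the cones of \(\Sigma^\vee\) are
strictly convex.

By (W3) and the symmetry under \(\Gamma\), the object \(\Psi(L_{j,c})\) is a shifted
line bundle. Up to a fixed twist, it restricts on every component to the same
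twist of \(\cO(\pm j)\). These restrictions determine it, as
\(H^1(\Phi,\C^*)=0\). The shifts agree, because the groups \(\HF(L_j,T_\ep)\) lie in
a single degree. The sign is \(+\) by the last assertion of Lemma
\ref{lem:local}.
\end{proof}

\begin{theorem}\label{thm:lv}
\begin{enumerate}
\item The directed cohomology category of the \(L_{j,c}\subset U_2\) is \(\cA(0)\),
compatibly with weights and with \(\Gamma\).
\item For any \(\ell\) and \(j_0\), the \(L_{j,c}\) with \(j_0<j\le j_0+n+1\)
split-generate \(\cF(U_\ell)\).
\item \(D^\pi\cF(U_2)\simeq\Perf[Z_0/G]\), with \(L_{j,c}\mapsto\cO(j,c)\).
\item The closed-open map induces \(\SH^2(U_2)^\Gamma\cong\HH^2(\cA(0))^\Gamma\).
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Applying \(\Theta\), we may assume \(1\le j<j'\). Lemma \ref{lem:images} for
large \(\ell\) gives
\[
\HF^*(L_j,L_{j'})=\bigoplus_c\HF^*(L_{j,0},L_{j',c})\cong H^0(Z_0,\cO(j'-j)).
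\]
Each summand involves at most one weight, on either side. A section of a single
weight is a monomial on each component. So it is detected by one point of each
open orbit, and \(\ev\) is injective in each weight. By Lemma \ref{lem:local} and
\eqref{eq:V}, a count of dimensions shows that its image is \(\cV_{j'-j,v}\). Since
\(\ev\) is multiplicative, this identifies the algebras. Lift each
\(\gamma\in\Gamma\) to the Pin structure of \(\Phi\), and use this lift for all
objects. Then \(\gamma\) acts by permuting the \(\ep\), as it does on \(Z_0\).

(2) We may assume \(j_0=0\). Call this collection \(\mathcal L\). We also show that
the Yoneda functor \(\cW(U_\ell)\to\operatorname{Mod}\mathcal L\) is fully faithful.
Suppose first that \(\ell\) is large. A closed brane has finite dimensional
morphisms to every object, so its image under \(\Psi\) is perfect. The twists of
\(\cO(1),\dots,\cO(n+1)\) split-generate \(\Perf[Z_0/G_\ell]\), and the Yoneda
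functor is the inclusion of \(D^b\Coh\) in \(D\mathrm{QCoh}\). Both claims follow.
Each claim is a statement about a map between a bar complex over \(\mathcal L\) and
a Floer complex. For general \(\ell\), these complexes are the deck-invariant parts
of the corresponding complexes for the preimages in \(U_{\ell\ell'}\). So both
claims descend.

(3) By (1), a Koszul complex receives no morphisms from \(L_{j,c}\) for \(j\ll0\).
By (2) it is zero. Now use Lemma \ref{lem:rec} and (2).

(4) Let \(\mathcal B=\cF(U_2)\). Since \(\cW(U_2)\to\operatorname{Mod}\mathcal B\) is
fully faithful, restriction \(\HH^*(\cW(U_2))\to\HH^*(\mathcal B)\) is an
isomorphism. Up to summands, \(D^\pi\mathcal B\) is a localization of
\(\Perf\cA(0)\), so \(\HH^*(\mathcal B)=\HH^*(\cA(0),\mathcal B)\). The normalized
Hochschild complexes of \(\cA(0)\) with coefficients in \(\cA(0)\) and in
\(\mathcal B\) differ only in length zero, by \(\prod H^n(L_{j,c})\). This has no
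\(\Gamma\)-invariants, since \(y_i\mapsto-y_i\) reverses the orientation of \(\Phi\).
We conclude by (W1).
\end{proof}

\section{Deformation away from the large volume limit}\label{sec:def}
The admissible smooth covers form a connected family. It contains the
pre-quotient \(\{y_i^2=f_i(t^2)\}\) for the \(f_i\) of Lemma \ref{lem:cone}. So for
each such \(S\), the manifolds \(S^\circ\) and \(U_2\) have \(\Gamma\)-equivariantly
isomorphic Liouville completions. We regard the \(L_{j,c}\) as branes in \(S^\circ\).

\subsection{The deformed algebra}\label{sec:action}
\begin{lemma}\label{lem:action}
Each \(L_{j,c}\) has a bounding cochain over \(R_0\), unique up to gauge
equivalence. Their directed cohomology category \(\cA_R\) is a flat deformation of
\(\cA(0)\). The coefficient of a monomial of type \(v\) in its product raises weights
by \(2v\). The action of \(\Gamma\) on \(\cA(0)\) lifts to a homogeneous action on
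\(\cA_R\), uniquely up to conjugation.
\end{lemma}
\begin{proof}
By independence of choices, each \(\gamma\in\Gamma\) induces an \(R\)-linear
autoequivalence of \(\cF(S,D)\) which lifts its action on \(\cF(S^\circ)\). As
\(H^1(\Phi)=0\), bounding cochains are unique at each order. So the first obstruction
is invariant, and it vanishes because \(H^2(\Phi)^\Gamma=0\). Flatness follows since
the undeformed groups lie in degree zero. Along the boundary of a polygon of type
\(v\), the angle coordinate of \(T\) changes by \(2\pi v\). The coordinate \(\theta\) of
\(U_2\) is twice this angle, which gives the statement on weights.

Each \(\gamma\) thus lifts to a homogeneous automorphism of \(\cA_R\). All such lifts
form an extension of \(\Gamma\). The kernel is complete for its \(\m\)-adic
filtration, whose quotients are complex vector spaces. Since \(\Gamma\) has no
\(H^1\) or \(H^2\) with such coefficients, the extension splits, uniquely up to
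conjugation.
\end{proof}

\begin{remark}
The lifts of the reflections to the Pin structure of \(\Phi\) need not commute. So
the action above, for which the \(L_{j,c}\) are equivariant objects, is the geometric
action twisted by a discrete torsion class. This class is the spin profile of
\(\Phi\) in the sense of \cite{CH}. It is trivial on \(H\) if \(r\le2\).
\end{remark}

\subsection{Hochschild cohomology}
Say that a Hochschild cochain has type \(v\) if it raises weights by \(2v\). Let
\(\mathsf b_\rho\in\HH^2(\cA(0))^\Gamma\) be the derivative of \(\cA(b)\) with respect
to \(b_\rho\) at \(b=0\). It has type \(\rho\). For \(a\in M_\C\), let \(\partial_a\) be
the derivation which multiplies weight \(v\) by \(\langle a,v\rangle\). Cup products of
these derivations give a map \(\bigwedge^2M_\C\to\HH^2(\cA(0))^\Gamma\). Its image
consists of noncommutative deformations. The next lemma shows that they are
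obstructed.

\begin{lemma}\label{lem:HH}
If \(\varpi\in\bigwedge^2M_\C\) satisfies \([\mathsf b_\rho,\varpi]=0\) in \(\HH^3\) for
all \(\rho\), then \(\varpi=0\). Moreover
\[
\HH^2(\cA(0))^\Gamma={\textstyle\bigwedge^2}M_\C\oplus\bigoplus_{\rho\in B}\C\,\mathsf b_\rho ,
\]
and \(\mathsf a_\rho=k_\rho\mathsf b_\rho\) with \(k_\rho\ne0\).
\end{lemma}
\begin{proof}
Let \(\rho\in B_i\). Since \(\Sigma^\vee\) is complete, some \(m\) has
\(\langle m,\rho\rangle<0\). Then \(m\in A_i\) and \(\langle m,\rho\rangle=-1\). Let
\(z\in Z_0\) be a general point over \(D_m=\{x=0\}\). Near \(z\), the deformation in
the direction \(b_\rho\) is \(w_i^2=x^2-b_\rho\cdot(\text{unit})\).

Let Hochschild classes act on the module of the orbit \(Gz\), and localize at \(z\).
This gives a ring homomorphism \(\HH^*(\cA(0))\to\Ext^*_{\cO_{Z_0,z}}(\C,\C)\). It
takes \(\mathsf b_\rho\) to the obstruction to deforming the point \(z\). This is a
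nonzero multiple of the degree two periodicity operator of the hypersurface
singularity, which is not a zero divisor in the Ext algebra. It takes
\(\partial_a\) to the tangent vector at \(z\) of the action of \(a\), which vanishes only
if \(a\in\C m\).

By the Leibniz rule, \([\mathsf b_\rho,\varpi]=\pm2\,\mathsf b_\rho\cup\partial_a\)
with \(a=\iota_\rho\varpi\). If this vanishes, then \(a\in\C m\cap\rho^\perp=0\). As
\(B\) spans \(N_\C\), the first assertion follows. In particular
\(\bigwedge^2M_\C\) injects, and we have also seen that \(\mathsf b_\rho\ne0\).

By Proposition \ref{prop:first} and Theorem \ref{thm:lv}(4), the space
\(\HH^2(\cA(0))^\Gamma\) is spanned by at most \(\binom n2\) classes of type zero and by
the \(\mathsf a_\rho\), which have type \(\rho\). Comparing types proves the rest.
\end{proof}

\subsection{Identification of the deformation}
\begin{proposition}\label{prop:versal}
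There are \(b_\rho\in q_\rho R_0^\times\) and a \(\Gamma\)-equivariant isomorphism
\(\cA_R\cong\cA(b)\) which is the identity modulo \(\m\).
\end{proposition}
\begin{proof}
All identifications below are homogeneous and, by averaging, equivariant. Consider
the following step.

\smallskip
\((*)\) \emph{Let \(I'\subset I\subset\m\) be monomial ideals with the same part of type
zero. An isomorphism \(\cA_R\cong\cA(b)\) modulo \(I\) lifts to one modulo \(I'\), after
changing each \(b_\rho\) by an element of \(I\cap R_\rho\).}

\smallskip\noindent
To see this, filter \(I\) by the ideals \(I'+\m^kI\). At each stage the two products
differ by a cocycle whose coefficients have nonzero type. By Lemma \ref{lem:HH}, it is
a coboundary plus a combination of the \(\mathsf b_\rho\) with coefficients of type
\(\rho\). We absorb the first in the isomorphism and the second in \(b\). The process
converges \(\m\)-adically.

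Apply \((*)\) to \(\m_0R\subset\m\), starting from \(b=0\). The first stage gives
\(b_\rho\equiv k_\rho q_\rho\) modulo \(\m^2\). All later changes of \(b_\rho\) lie in
\(\m^2\), so \(b_\rho\in q_\rho R_0^\times\) by Lemma \ref{lem:ring}.

Now suppose that we have an isomorphism modulo \(JR\), where \(J=\m_0^k\) and \(k\ge1\).
Put \(Q=JR/\m_0JR\). Modulo \(\m_0JR\), the products differ by a \(Q\)-valued Hochschild
cocycle of \(\cA(b)\). Its reduction to \(Q/\m Q=J/\m_0J\) has a class
\(\varpi\in\bigwedge^2M_\C\otimes J/\m_0J\). By Lemma \ref{lem:ring}, multiplication by
\(q_\rho\) identifies \(J/\m_0J\) with the part of type \(\rho\) of \(\m Q/\m^2Q\). This
component of the cocycle equation says that \(k_\rho[\mathsf b_\rho,\varpi]=0\) in
cohomology. Hence \(\varpi=0\) by Lemma \ref{lem:HH}, and the isomorphism lifts modulo
\(\m JR\). By \((*)\) it lifts modulo \(\m_0JR\). Induction on \(k\) finishes the proof.
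\end{proof}

From now on \(b\) also denotes its image in \(\K\). Then \(\val b_\rho=\kappa_\rho\), and
Lemma \ref{lem:cone} applies.

\section{A mirror theorem for singular covers}\label{sec:main}
\subsection{The singular variety inside its smoothing}
\begin{proposition}\label{prop:embed}
Let \(W\subset S^\circ\) be as in Definition \ref{def:F}. The identification of
\(S^\circ\) with \(U_2\) can be chosen so that each \(L_{2j,0}\) is Hamiltonian isotopic to
a brane in \(W\), and these branes split-generate \(\cF(W)\subset\cF(S^\circ)\).
\end{proposition}
\begin{proof}
The admissible \(f\) form a connected set, and the non-admissible \(s\) form a proper
algebraic subset. So the pair \((S^\circ,W)\) is independent of all choices up to
deformation. We may therefore use the pencil
\[
S_s:\quad y_i^2=1-\sum_{m\in A_i}\bigl((1-s)x_m+s\,x_m^2\bigr),
\]
with the potential \(\varphi\) for \(\delta=\frac12\). Here \(S_0=\Yh\). The member
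\(S_1\) is the pre-quotient for the parameter \(2\tau\), so all but finitely many \(S_s\)
are admissible. For small \(s\ne0\) we may take \(W=S_s^\circ\cap\{\varphi\le C\}\).

Take \(\chi=1\) on \([2,\infty)\), and multiply the \(m\)-th summand by
\(1-\zeta+\zeta\chi(|x_m|/\eta)\). At \((s,\zeta)=(0,1)\) we get the model \(U\). At
\((1,1)\) we get the model \(U_2\) for the parameters \((\frac14,\eta^2,2\tau)\), whose
angle coordinate is \(2\theta\). For \(\zeta=1\) and \(s\in[0,1]\), the conditions
\(\theta=2\pi j\,dh(\xi)\) and \(y\in\R^r\) cut out a smooth family of closed exact
Lagrangians, as in Lemma \ref{lem:sphere}. It joins \(L_j\subset U\) to
\(L_{2j,0}\subset U_2\).

On this family, each \(x_m\) either lies in \((0,1]\) or has modulus at most \(\eta\). So
no cancellation occurs in the logarithmic derivative \((1-s)x_m+2sx_m^2\) of a large
summand. Hence the right inverse of Lemma \ref{lem:domain} is bounded, and the fibres
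are nearly complex, on a neighbourhood whose radius is independent of
\(\eta,\tau,s,\zeta\) and \(j\). The derivative of the equations in \(\zeta\) is \(O(\eta)\).
So parallel transport to \(\zeta=0\) stays in this neighbourhood. We obtain a family of
exact Lagrangians in \(S_s^\circ\cap\{\varphi<C\}\), which extends to \(s\) in a complex
neighbourhood of \([0,1]\). In that neighbourhood choose a path of admissible members
from a small \(s\) to \(1\), and use it to identify \(S^\circ\) with \(U_2\). Then
\(L_j\subset W\) is Hamiltonian isotopic to \(L_{2j,0}\).

The inclusion \(\cF(W)\subset\cF(S^\circ)\) is fully faithful by the maximum principle.
The last assertion is then Theorem \ref{thm:lv}(2) for \(\ell=1\).
\end{proof}

\subsection{The equivalences}
\begin{theorem}\label{thm:singular}
There is a quasi-equivalence \(D^b\Coh[Z_b/G]\simeq D^\pi\cF(S)\) taking \(\cO(j,c)\) to
\(L_{j,c}\). Its composition with \(\pi^*\) is a quasi-equivalence
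\(\Perf(\Yh_b^\vee)\simeq D^\pi\cF(\Yh)\).
\end{theorem}
\begin{proof}
A finite free complex over the local ring \(\K_{\ge0}\) is the sum of a contractible
complex and a complex whose differential reduces to zero. So if the cohomology of its
reduction vanishes in degree \(d\), then its own cohomology vanishes in degree \(d\), and
all classes of degree \(d-1\) lift. We use this three times.

First, Proposition \ref{prop:versal} realizes the Koszul complexes as twisted complexes
over \(\K_{\ge0}\). Their reductions are zero objects by Theorem \ref{thm:lv}, so their
endomorphism complexes are acyclic. Lemma \ref{lem:rec} now gives a fully faithful
functor
\[
D^b\Coh[Z_b/G]=\Perf[Z_b/G]\to D^\pi\cF(S).
\]
The functor \(\pi^*\) is fully faithful, because \(\pi_*\) is exact and
\(\pi_*\cO=\cO\). Also \(\pi^*\cO(j)=\cO(2j,0)\). So \(\Perf(\Yh_b^\vee)\) is identified
with the split closure of the \(L_{2j,0}\). These are isomorphic to objects of
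\(\cF(\Yh)\), by Proposition \ref{prop:embed} and the uniqueness of bounding cochains.

It remains to prove generation. Let \(K\) be an object of \(\cF(\Yh)\), regarded over
\(\K_{\ge0}\), and denote reduction by a bar. By Proposition \ref{prop:embed} and Theorem
\ref{thm:lv}(3), we may view \(\bar K\) as a perfect complex on \(Z_0/G=\Yh_0^\vee\). Suppose
that its cohomology sheaves lie in degrees at most \(d\). For \(j\ll0\) we have
\(\Ext^{d+1}(\cO(j),\bar K)=0\), and there is a map
\(\cO(j)^{\oplus k}[-d]\to\bar K\) which is surjective on \(\mathcal H^d\). This map lifts
to \(L_{2j,0}^{\oplus k}[-d]\to K\). Its cone \(K_1\) has perfect reduction, in degrees at
most \(d-1\).

Repeating this, we obtain maps \(K\to K_l\) whose fibres are twisted complexes of the
\(L_{2j,0}\), with \(\bar K_l\) in degrees at most \(d-l\). Since \(\bar K\) is perfect,
\(\operatorname{Hom}(\bar K,\bar K_l)=0\) for large \(l\). Hence
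\(\operatorname{Hom}(K,K_l)=0\), and \(K\) is a summand of the fibre of \(K\to K_l\).

For an arbitrary object of \(\cF(S)\), the reduction lies in \(\Perf[Z_0/G]\). The same
argument applies with all the \(\cO(j,c)\).
\end{proof}

The first assertion, with its proof, holds for every admissible \(S\).

\subsection{Double covers and pre-quotients}
By the proofs of Lemma \ref{lem:rec} and Theorem \ref{thm:singular}, the category
\(D^\pi\cF(S)\) is the split closure of a localization of \(\Perf(\cA_R\otimes\K)\). We let
\(\Gamma\) act on it, and on \(D^\pi\cF(\Yh)\), through Lemma \ref{lem:action}. A
superscript denotes the category of equivariant objects.

If \(S=\{y_i^2=f_i(t^2)\}\), the deck group \(G^*=N/2N\) also acts, and translates the
labels \(c\). Choose \(\mathsf N\) invariant under it. Then Lemma \ref{lem:action} holds
for \(\Gamma\times G^*\), with the same proof.

\begin{theorem}\label{thm:equivariant}
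We have \(D^\pi\cF(\Yh)^H\simeq\Perf[\Yh_b^\vee/H]\). The \(L_{2j,0}\), with their
tautological equivariant structures, split-generate the full subcategory
\(\Perf(Y_b^\vee)\). If \(S\) is the pre-quotient of \(\Yh\), then
\(D^\pi\cF(S)^{G^*\times H}\simeq D^b\Coh[Z_b/H]\) for some \(b\) with
\(\val b_\rho=\kappa_\rho\).
\end{theorem}
\begin{proof}
The isomorphism of Proposition \ref{prop:versal} is \(\Gamma\)-equivariant, and hence so
are the equivalences of Theorem \ref{thm:singular}. This gives the first assertion.
Pullback from the coarse space \(Y_b^\vee\) is fully faithful on perfect complexes, and its
image is split-generated by the \(\cO(j)\). This gives the second.

The classes \(\mathsf b_\rho\) and \(\partial_a\) are \(G^*\)-invariant. So the proof of
Proposition \ref{prop:versal} works for \(\Gamma\times G^*\). The group \(G^*\) then acts on
\(D^b\Coh[Z_b/G]\) by tensoring with the characters of \(G\), and its equivariant objects
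form \(D^b\Coh(Z_b)\). Taking \(H\)-equivariant objects gives the last assertion.
\end{proof}

\section{Morrison's conjecture}
Morrison \cite{Mo} predicts that the mirror of a degeneration \(S\rightsquigarrow\Yh\) is a
crepant contraction. For double covers this was verified at the level of toric
constructions in \cite{LLY,HL}. The group \(G\) preserves the volume form of the smooth
variety \(Z_b\), so it acts freely in codimension one. Hence
\(\pi\colon[Z_b/G]\to\Yh_b^\vee\) is crepant, and \([Z_b/G]\) is the canonical smooth stack
over \(\Yh_b^\vee\). We can now prove the prediction for categories.

\begin{theorem}\label{thm:morrison}
Under the equivalences of Theorem \ref{thm:singular}, the inclusion
\(\cF(\Yh)\subset\cF(S)\) corresponds to \(\pi^*\). Let \(\cF(\Yh)^\perp\subset D^\pi\cF(S)\)
consist of the objects which receive no morphisms from \(\cF(\Yh)\). Then \(\pi_*\) induces
\[
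D^\pi\cF(S)/\cF(\Yh)^\perp\simeq D^b\Coh(\Yh_b^\vee).
\]
\end{theorem}
\begin{proof}
The first assertion is part of Theorem \ref{thm:singular}. By adjunction,
\(\cF(\Yh)^\perp\) corresponds to the kernel of \(\pi_*\). On coherent sheaves, \(\pi_*\) is
exact and has a fully faithful left adjoint. So it identifies \(\Coh(\Yh_b^\vee)\) with the
Serre quotient of \(\Coh[Z_b/G]\) by its kernel. The statement for bounded derived
categories follows from \cite[Theorem 3.2]{Mi}.
\end{proof}

Hypothesis A is symmetric in \(X\) and \(X^\vee\). So Theorems \ref{A}--\ref{C} also hold with
the two sides exchanged.

\begin{thebibliography}{GHHPS}
\bibitem[Ab]{Ab} M.~Abouzaid, \emph{Homogeneous coordinate rings and mirror symmetry for toric varieties}, Geom. Topol. 10 (2006).
\bibitem[BB]{BB} V.~Batyrev and L.~Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties, de Gruyter, 1996.
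\bibitem[BH]{BH} S.~Bai and S.~Haney, \emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.
\bibitem[CDGG]{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS, 2012.
\bibitem[CH]{CH} C.-H.~Cho and H.~Hong, \emph{Finite group actions on Lagrangian Floer theory}, J. Symplectic Geom. 15 (2017).
\bibitem[FLTZ]{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011).
\bibitem[Ga]{Ga} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.
\bibitem[GHHPS]{GHHPS} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.
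\bibitem[GP1]{GP1} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020).
\bibitem[GP2]{GP2} S.~Ganatra and D.~Pomerleano, \emph{A log PSS morphism with applications to Lagrangian embeddings}, J. Topol. 14 (2021).
\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).
\bibitem[GS1]{GS1} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).
\bibitem[GS2]{GS2} B.~Gammage and V.~Shende, \emph{Homological mirror symmetry at large volume}, Tunis. J. Math. 5 (2023).
\bibitem[Ha]{Ha} A.~Hanlon, \emph{Monodromy of monomially admissible Fukaya--Seidel categories mirror to toric varieties}, Adv. Math. 350 (2019).
\bibitem[HK]{HK} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for projective K3 surfaces}, arXiv:2503.05680.
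\bibitem[HL]{HL} A.~Harder and S.~Lee, \emph{On a conjecture of Hosono--Lee--Lian--Yau}, arXiv:2510.02150.
\bibitem[HLLY]{HLLY} S.~Hosono, T.-J.~Lee, B.~H.~Lian and S.-T.~Yau, \emph{Mirror symmetry for double cover Calabi--Yau varieties}, arXiv:2003.07148.
\bibitem[HZ]{HZ} C.~Haase and I.~Zharkov, \emph{Integral affine structures on spheres: complete intersections}, Int. Math. Res. Not. (2005).
\bibitem[Je]{Je} M.~Jeffs, \emph{Mirror symmetry and Fukaya categories of singular hypersurfaces}, Adv. Math. 397 (2022).
\bibitem[Ko]{Ko} D.~Ko\v zevnikov, \emph{Lagrangian skeleta of very affine complete intersections}, arXiv:2510.23418.
\bibitem[Ku]{Ku} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).
\bibitem[LLR]{LLR} T.-J.~Lee, B.~H.~Lian and M.~Romo, \emph{Non-commutative resolutions as mirrors of singular Calabi--Yau varieties}, arXiv:2307.02038.
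\bibitem[LLY]{LLY} T.-J.~Lee, B.~H.~Lian and S.-T.~Yau, \emph{Mirror symmetry for singular double cover Calabi--Yau varieties: quantum test}, arXiv:2510.05470.
\bibitem[Mi]{Mi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).
\bibitem[Mo]{Mo} D.~R.~Morrison, \emph{Through the looking glass}, in Mirror symmetry III, AMS/IP, 1999.
\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the \(K\)-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem[Po]{Po} A.~Polishchuk, \emph{Extensions of homogeneous coordinate rings to \(A_\infty\)-algebras}, Homology Homotopy Appl. 5 (2003).
\bibitem[PS]{PS} T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya category}, arXiv:2203.15482.
\bibitem[Se]{Se} P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. 236 (2015).
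\bibitem[Sh1]{Sh1} N.~Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015).
\bibitem[Sh2]{Sh2} N.~Sheridan, \emph{Versality of the relative Fukaya category}, Geom. Topol. 24 (2020).
\bibitem[Zh]{Zh} P.~Zhou, \emph{Lagrangian skeleta of hypersurfaces in \((\C^*)^n\)}, Selecta Math. 26 (2020).
\end{thebibliography}
\end{document}
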